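\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\slv}{{\scriptscriptstyle\mathrm{SL}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\newcommand{\hypothesis}[1]{\begin{center}\fbox{\begin{minipage}{0.82\textwidth}
\textbf{Hypothesis.} \itshape #1\end{minipage}}\end{center}}

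\title[Reflection groups and K3 surfaces: a short proof]{Complex reflection groups and K3 surfaces:\\ a short proof of the Bonnaf\'e--Sarti theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnaf\'e and Sarti proved that certain surfaces in $\PM^3$, defined by invariants of a complex reflection group of rank four, have quotients which are K3 surfaces with ADE singularities. We give a short proof of their theorem. A congruence on the degrees of the invariants shows that one explicit $2$-form generates the canonical sheaf of the quotient, and the assertion about singularities follows from this. The geometric argument is the same for all groups and requires no knowledge of their fixed points.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about a construction of K3 surfaces from complex reflection groups. Its first instances are due to Barth and Sarti~\cite{BaSa}, who divided pencils of surfaces of degrees $6$, $8$ and $12$ in $\PM^3$ by the bipolyhedral groups. Bonnaf\'e and Sarti~\cite{BoSa1} placed the construction in the setting of reflection groups and obtained fifteen families. Their theorem is the starting point of the detailed study~\cite{BoSa2}, and a variant for the Weyl group of type $E_6$ appears in~\cite{Bo}.

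To state it, let $W$ be a complex reflection group acting on $V=\CM^4$. Write $W'$ for its derived subgroup, $W^\slv$ for $W\cap\SL(V)$, and $\ZC(f)\subset\PM(V)$ for the surface defined by a homogeneous polynomial $f$. The theorem concerns an explicit set $\KC_3$ of pairs $(W,d)$, which we recall in~\S\ref{sub:data}.

\begin{theorem}[{Bonnaf\'e--Sarti \cite[Theorem~5.4]{BoSa1}}]\label{theo:main}
Let $(W,d)\in\KC_3$ and let $f$ be a fundamental invariant of $W$ of degree $d$. If $\ZC(f)$ has only ADE singularities, then both $\ZC(f)/W'$ and $\ZC(f)/W^\slv$ are K3 surfaces with ADE singularities.
\end{theorem}

The only earlier proof of the full statement that we know is the original one. It realizes the quotient as a weighted complete intersection, glues a $2$-form from affine charts, and excludes abelian surfaces by the Euler characteristic. Its hardest step is to show that the singularities of the quotient are ADE. That step splits into five cases, which draw on Nikulin's results on symplectic automorphisms, a local study of coverings, the eigenspace theory of Springer and Lehrer--Springer, and a \textsc{Magma} computation.

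The proof below uses none of these tools. It differs in two ways:
\begin{itemize}
\item[-] The canonical sheaf is computed on $\ZC(f)$, so no equation of the quotient is needed. It is trivial as soon as, for some $m$, a single invariant $g$ of degree $d-4$ divides, modulo $f$, all invariants of degree congruent to $d-4$ modulo $m$. This can be read off from the degrees. For example, if $(W,d)=(G_{30},12)$, the invariants of $W'$ are generated modulo $f$ by elements of degrees $2$, $20$, $30$, $60$. A monomial in them of degree $8$ modulo $10$ must be divisible by the fourth power of the quadric, and this power is $g$.
\item[-] The singularities are treated \emph{after} the canonical sheaf. The generator of this sheaf comes from a regular form on $\ZC(f)$, so it stays regular on a resolution. This property characterizes ADE singularities.
\end{itemize}
All that remains to be checked group by group is a divisibility among the integers of Table~\ref{table:data}.

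The general principles involved are classical, and we claim only their use to shorten the proof. The generators of the invariants of $W'$ are due to Stanley~\cite{St}. They are also used in~\cite{BoSa1}, and our congruences reflect the same arithmetic as the simplification of weights carried out there. For the description of the canonical sheaf of a quotient by invariant forms, see~\cite{Pe}. The comparison of singularities along a finite morphism goes back to Reid~\cite{Re}; see also \cite[Proposition~5.20]{KM}. Our divisibility condition is suggested by Watanabe's theorem that finite subgroups of $\SL(V)$ have Gorenstein rings of invariants~\cite{Wa}, and by the formula of Goto and Watanabe for the canonical module of a Veronese subring~\cite{GW}. We prove the little that we need from these works. Apart from basic algebraic geometry, we quote only the Shephard--Todd--Chevalley theorem, the numerical data of the groups, and the standard properties of ADE singularities.

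Section~\ref{sec:notation} fixes the terminology and Section~\ref{sec:refl} describes the invariants of $W'$. Section~\ref{sec:quotients} gives a criterion, valid for any finite subgroup of $\SL(V)$, for a quotient to be a K3 surface. We apply it in Section~\ref{sec:k3}. Appendix~\ref{app} contains the general facts on $2$-forms.

\section{Notation, preliminaries}\label{sec:notation}

We work over $\CM$, with $V=\CM^4$ and $\CM[V]=\CM[x_1,x_2,x_3,x_4]$. For $f\in\CM[V]$ homogeneous, $\ZC(f)$ is the scheme $\Proj\CM[V]/(f)$. The phrase ``only ADE singularities'' includes the smooth case. If it applies to $\ZC(f)$, then this surface is normal and connected, so $f$ is irreducible.

A rational $2$-form on an irreducible normal surface $X$ is called \emph{regular} if it has no pole along any curve of $X$. The regular $2$-forms on the open subsets of $X$ make up a coherent sheaf, the \emph{canonical sheaf} $\omega_X$. A \emph{K3 surface with ADE singularities} is an irreducible projective surface with only ADE singularities whose minimal resolution $\tilde X$ is a K3 surface, that is, satisfies $\omega_{\tilde X}\simeq\OC_{\tilde X}$ and $\Hrm^1(\tilde X,\OC_{\tilde X})=0$.

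\section{Reflection groups}\label{sec:refl}

Let $W\subset\GL(V)$ be a finite group generated by reflections. The algebra $\CM[V]^W$ is generated by four algebraically independent homogeneous polynomials~\cite{ST,Ch}. Such generators form a \emph{family of fundamental invariants}, and their degrees depend, up to order, only on $W$. A \emph{fundamental invariant} is a member of some such family.

Let $\AC$ be the set of reflecting hyperplanes of $W$, and choose a linear equation $\alpha_H$ for each $H\in\AC$. To each $W$-orbit $\Omega\subset\AC$ we attach the polynomial $J_\Omega=\prod_{H\in\Omega}\alpha_H$, of degree $|\Omega|$. It is \emph{semi-invariant}, meaning that $W$ preserves the line it spans.

\begin{lemma}[Stanley~\cite{St}]\label{lem:stanley}
The $\CM[V]^W$-algebra $\CM[V]^{W'}$ is generated by the $J_\Omega$.
\end{lemma}

\begin{proof}
Since $W/W'$ is the largest abelian quotient of $W$, the space $\CM[V]^{W'}$ is the span of the homogeneous semi-invariants. Let $a$ be one of them. If $a\notin\CM[V]^W$, some reflection multiplies $a$ by a scalar other than $1$. Then $a$ vanishes on the hyperplane of this reflection, and hence on every hyperplane of its orbit $\Omega$. So $a/J_\Omega$ is a semi-invariant polynomial of smaller degree, and we conclude by induction.
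\end{proof}

\section{Quotients of invariant surfaces}\label{sec:quotients}

\hypothesis{Throughout this section, $\Gamma$ is any finite subgroup of $\SL(V)$, the polynomial $f\in\CM[V]^\Gamma$ is homogeneous of degree $d\ge4$, and $\ZC(f)$ has only ADE singularities.}

\begin{pro}\label{prop:criterion}
Suppose that there are an integer $m\ge1$ and a non-zero homogeneous $g\in\CM[V]^\Gamma$ of degree $d-4$ with the following property:
\begin{itemize}
\item[$(*)$] every homogeneous element of $\CM[V]^\Gamma$ of degree congruent to $d-4$ modulo $m$ lies in the ideal $(f,g)$ of $\CM[V]$.
\end{itemize}
Then $\ZC(f)/\Gamma$ is a K3 surface with ADE singularities.
\end{pro}

\begin{proof}
Let $R$ be the domain $\CM[V]/(f)$, and put $Z=\Proj R$ and $X=Z/\Gamma=\Proj R^\Gamma$. The surface $X$ is normal and projective, and the quotient map $\pi:Z\to X$ is finite. We view $\CM(X)=\CM(Z)^\Gamma$ inside the fraction field of $R$. Note that $g\neq0$ in $R$, because $\deg g<d$.

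Let $\Theta$ be the contraction of $dx_1\wedge dx_2\wedge dx_3\wedge dx_4$ with the Euler vector field. It is fixed by $\SL(V)$. Hence $g\Theta/f$ is a $\Gamma$-invariant rational $3$-form on $\PM(V)$, and its Poincar\'e residue
\[
\xi=\Res_Z\frac{g\,\Theta}{f}
\]
is a $\Gamma$-invariant regular $2$-form on $Z$. It corresponds to $g$ under the adjunction isomorphism $\omega_Z\simeq\OC_Z(d-4)$. If $\eta_0$ is any non-zero rational $2$-form on $X$, the function $\xi/\pi^*\eta_0$ is invariant, so it lies in $\CM(X)$. Therefore $\xi=\pi^*\eta$ for some rational $2$-form $\eta\ne0$ on $X$.

\medskip
\noindent\emph{First step: $\eta$ generates $\omega_X$.}
The surface $X$ is covered by the affine open sets $X_h=\{h\neq0\}$, where $h\in R^\Gamma$ is non-zero and homogeneous of positive degree. Replacing $h$ by $h^m$, we may assume that $m$ divides $\deg h$. Put $Z_h=\pi^{-1}(X_h)$. We claim that, for $u\in\CM(X)$,
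\begin{align*}
u\eta\text{ is regular on }X_h
&\iff u\xi\text{ is regular on }Z_h\\
&\iff ug\in R[1/h]\\
&\iff u\in R[1/h].
\end{align*}
The first equivalence is Lemma~\ref{lem:hurwitz}. The second is adjunction, since the sections of $\OC_Z(d-4)$ on $Z_h$ are the elements of degree $d-4$ of $R[1/h]$. For the third, suppose that $ugh^k\in R$ for some $k\ge 0$. This element is invariant and homogeneous of degree congruent to $d-4$ modulo $m$. By averaging over $\Gamma$, it lifts to a homogeneous invariant polynomial of the same degree. So $(*)$ gives $ugh^k\in gR$, that is, $uh^k\in R$. The reverse implication is clear.

As $u$ is invariant of degree $0$, the last condition says that $u\in\OC_X(X_h)$. Thus $\omega_X=\OC_X\,\eta$.

\medskip
\noindent\emph{Second step: $X$ has only ADE singularities.}
Let $\rho:\tilde X\to X$ be the minimal resolution. Choose a resolution $\sigma:\tilde Z\to Z$ for which the rational map $p=\rho^{-1}\circ\pi\circ\sigma$ from $\tilde Z$ to $\tilde X$ is a morphism. Since $Z$ has only ADE singularities, the form
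\[
p^*(\rho^*\eta)=\sigma^*\xi
\]
is regular, by Theorem~\ref{theo:ade}(a). By Lemma~\ref{lem:hurwitz}, so is $\rho^*\eta$. The first step and Theorem~\ref{theo:ade}(b) now show that $X$ has only ADE singularities.

\medskip
\noindent\emph{Third step: $\tilde X$ is a K3 surface.}
Theorem~\ref{theo:ade}(a), applied to $X$, gives $\omega_{\tilde X}\simeq\rho^*\omega_X\simeq\OC_{\tilde X}$ and
\[
\Hrm^1(\tilde X,\OC_{\tilde X})\simeq\Hrm^1(X,\OC_X)\simeq\Hrm^1(Z,\OC_Z)^\Gamma .
\]
The last group is zero, because $Z$ is a hypersurface in $\PM^3$.
\end{proof}

\section{Invariant K3 surfaces}\label{sec:k3}

\subsection{Numerical data}\label{sub:data}
We use the Shephard--Todd names of the groups~\cite{ST}. The set $\KC_3$ of \cite[\S5.2]{BoSa1} consists of the pairs $(W,4)$ with
\[
W\in\{G(1,1,5),\ G(2,1,4),\ G(4,2,4),\ G_{29}\},
\]
together with the pairs $(W,d)$ of Table~\ref{table:data}, where $e$ denotes a positive integer.

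\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|c||c|c|}
\hline
W & d & d_1,\,d_2,\,d_3 & |\Omega| & m & g\\
\hline\hline
G(2,1,4)=\mathrm{W}(B_4) & 6 & 2,\,4,\,8 & 4,\,12 & 4 & f_1\\
G_{28}=\mathrm{W}(F_4) & 6 & 2,\,8,\,12 & 12,\,12 & 4 & f_1\\
G_{28}=\mathrm{W}(F_4) & 8 & 2,\,6,\,12 & 12,\,12 & 6 & f_1^2\\
G_{30}=\mathrm{W}(H_4) & 12 & 2,\,20,\,30 & 60 & 10 & f_1^4\\
G_{31} & 20 & 8,\,12,\,24 & 60 & 12 & f_1^2\\
G(4e,4e,4) & 4e & 4,\,8e,\,12e & 24e & 4e & f_1^{e-1}\\
G(2e,2e,4),\ e\text{ odd} & 4e & 4,\,2e,\,6e & 12e & 2e & f_1^{e-1}\\
\hline
G(2e,2e,4),\ e\text{ odd} & 6e & 4,\,2e,\,4e & 12e & 4e & f_1^{e-1}f_2\\
\hline
\end{array}
\]
\caption{Degrees, orbits of hyperplanes, and the choice of $m$ and $g$}\label{table:data}
\end{table}

In each row, the degrees of $W$ are $d,d_1,d_2,d_3$, and the fourth column lists the sizes of the $W$-orbits in $\AC$. These numbers are standard: see~\cite{ST} for the degrees and \cite[Appendix~C]{OT} for the orbits of the exceptional groups. For $G(n,n,4)$, the $6n$ hyperplanes $x_i=\zeta x_j$ with $\zeta^n=1$ form one orbit. For $G(2,1,4)$, the two orbits consist of the hyperplanes $x_i=0$ and of the hyperplanes $x_i=\pm x_j$. The last two columns record the choices made in the proof.

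\subsection{Proof of Theorem~\ref{theo:main}}\label{sub:proof}
Let $\Gamma$ be $W'$ or $W^\slv$, so that $W'\subset\Gamma\subset W\cap\SL(V)$. We apply Proposition~\ref{prop:criterion}. If $d=4$, then $(*)$ holds with $g=1$ and $m=1$.

Otherwise $(W,d)$ appears in Table~\ref{table:data}. Complete $f$ to a family $(f,f_1,f_2,f_3)$ of fundamental invariants with $\deg f_i=d_i$, and take $m$ and $g$ from the table. In every row, $g$ is $W$-invariant of degree $d-4$. By Lemma~\ref{lem:stanley}, a homogeneous $\Gamma$-invariant is, modulo $f$, a linear combination of monomials
\[
M=f_1^{a_1}f_2^{a_2}f_3^{a_3}\prod_\Omega J_\Omega^{b_\Omega}
\]
of the same degree. So it suffices to show that $g$ divides $M$ whenever $\deg M\equiv d-4\pmod m$.
\begin{itemize}
\item[$\bullet$] In the first seven rows, $m$ divides $d_2$, $d_3$ and every $|\Omega|$, and $g=f_1^{r-1}$, where $r$ is the order of $d_1$ in the additive group $\ZM/m\ZM$. The congruence reads $a_1d_1\equiv(r-1)d_1\pmod m$. Hence $a_1\equiv r-1\pmod r$, and so $a_1\ge r-1$.
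\item[$\bullet$] In the last row, it reads $4a_1+2ea_2\equiv6e-4\pmod{4e}$, with $e$ odd. Reducing modulo $e$ gives $a_1\equiv-1\pmod e$, so $a_1\ge e-1$. Reducing modulo $4$ shows that $a_2$ is odd, so $a_2\ge1$.
\end{itemize}
Thus $(*)$ holds, and the theorem follows.\qed

\subsection{Complements}
The next two remarks are by-products of the proof.

\begin{remark}
The argument of \S\ref{sub:proof} applies unchanged to any finite subgroup $\Gamma$ of $\SL(V)$ which contains $W'$ and fixes $f$ and $g$. This covers the octic pencil of~\cite{BaSa}, whose group is not among those of Theorem~\ref{theo:main}. Indeed, the octahedral bipolyhedral group $\Gamma\subset\mathbf{SO}_4(\mathbb{R})$ contains the tetrahedral one, which is $W'$ for $W=G_{28}$. By Lemma~\ref{lem:stanley}, its invariants of degree less than $12$ are $W$-invariant. So we may take its invariant quadric as $f_1$, and then $\Gamma$ fixes $g=f_1^2$. An irreducible $\Gamma$-invariant octic is not divisible by $f_1$, and is therefore a fundamental invariant of $W$.
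\end{remark}

\begin{remark}
Since $\eta$ has neither zeros nor poles, formula~\eqref{eq:hurwitz} shows that $g$ cuts out on $\ZC(f)$ exactly the ramification divisor of $\pi$. For the three pencils of~\cite{BaSa} we have $g=f_1$, $f_1^2$ and $f_1^4$. This agrees with the orders $2$, $3$ and $5$ found there for the groups fixing the base lines pointwise.
\end{remark}

\appendix
\section{Two-forms and ADE singularities}\label{app}

Both statements of this appendix are classical. The first is a form of the Hurwitz formula.

\begin{lemma}\label{lem:hurwitz}
Let $p:Y\to X$ be a proper surjective morphism of irreducible normal surfaces, and let $\eta$ be a rational $2$-form on $X$. If $p^*\eta$ is regular, then $\eta$ is regular. The converse holds if $p$ is finite.
\end{lemma}

\begin{proof}
We may assume that $\eta\neq0$. Let $C\subset Y$ be an irreducible curve whose image is a curve $D$. Near a general point of $C$, the map $p$ is $(s,t)\mapsto(s^r,t)$ in suitable analytic coordinates, where $r\ge1$ and $C=\{s=0\}$. Hence
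\begin{equation}\label{eq:hurwitz}
\ord_C(p^*\eta)+1=r\,\bigl(\ord_D(\eta)+1\bigr).
\end{equation}
So $p^*\eta$ has a pole along $C$ if and only if $\eta$ has a pole along $D$. Every irreducible curve of $X$ occurs as such a $D$. If $p$ is finite, every irreducible curve of $Y$ occurs as such a $C$.
\end{proof}

The second expresses that ADE singularities are the canonical singularities of surfaces, that they are rational, and that their minimal resolution is crepant. See \cite[\S\S4.1--4.2 and Theorem~5.22]{KM}, or the survey~\cite{Du}.

\begin{theorem}\label{theo:ade}
Let $X$ be an irreducible normal surface and let $\rho:\tilde X\to X$ be a resolution.
\begin{itemize}
\item[\textup{(a)}] Suppose that $X$ has only ADE singularities. Then regular $2$-forms on $X$ pull back to regular $2$-forms on $\tilde X$, and $\Hrm^1(\tilde X,\OC_{\tilde X})\simeq\Hrm^1(X,\OC_X)$. If $\rho$ is minimal, then $\omega_{\tilde X}\simeq\rho^*\omega_X$.
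\item[\textup{(b)}] Suppose that $\omega_X=\OC_X\,\eta$ for a $2$-form $\eta$ such that $\rho^*\eta$ is regular. Then $X$ has only ADE singularities.
\end{itemize}
\end{theorem}

\end{document}
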